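# A short proof that free spaces over countable complete metric spaces have arbitrarily large weak-fragmentability index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basset proved that for every countable ordinal α there is a countable complete metric space whose Lipschitz-free space has weak-fragmentability index greater than α. We give a short proof by strengthening the induction hypothesis. Every countable complete metric space M with at least two points has a countable complete extension N such that the whole unit ball of 𝓕(M) survives α derivations of the unit ball of 𝓕(N). A small modification gives examples that are also discrete.

## 1. Introduction

For a bounded subset K of a real Banach space X and ε > 0, let

$$\sigma_\varepsilon(K)=\{\mu\in K:\ \operatorname{diam}(V\cap K)\ge\varepsilon\ \text{ for every weakly open } V\ni\mu\}.$$

Put $\sigma_\varepsilon^0(K)=K$ and $\sigma_\varepsilon^{\alpha+1}(K)=\sigma_\varepsilon(\sigma_\varepsilon^\alpha(K))$, and take intersections at limit ordinals. Let Φ(X, ε) be the least α such that $\sigma_\varepsilon^\alpha(B_X)=\varnothing$, or ∞ if there is none. The *weak-fragmentability index* of X is $\Phi(X)=\sup_{\varepsilon>0}\Phi(X,\varepsilon)$.

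We write 𝓕(M) for the Lipschitz-free space over a metric space M, and B(M) for its closed unit ball. Our aim is a simpler proof of the following result.

**Theorem 1** (Basset [1, Theorem 3.7]). *For every α < ω₁ there is a countable complete metric space N with Φ(𝓕(N)) > α.*

### Previous work

Basset constructs transfinite, countably branching diamond graphs $D_\alpha$ and shows that the molecule joining the two poles lies in $\sigma_1^\alpha(B(D_\alpha))$. That molecule is weakly approximated by averages of molecules from two different subdiamonds.

The main difficulty is that derived sets need not be convex, so one must prove that these averages survive the derivation. This takes three steps:

- operators that transfer elements from the subdiamonds [1, Fact 3.3];
- a norm estimate based on the geometry of the diamonds [1, Lemma 3.4];
- a separate transfinite induction for averages [1, Proposition 3.5].

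These feed the main induction [1, Proposition 3.6].

I know of no other proof of Theorem 1. Basset, Lancien and Procházka have since obtained related lower bounds for the dentability index D and the convex weak-fragmentability index C, whose derived sets are convex. In [2] they show that D(𝓕(N)) can exceed any countable ordinal with N countable, complete and discrete. In [3, Section 3.2] they bound C from below by a short argument with "sprawling trees". Since Φ ≤ C ≤ D, these lower bounds do not give Theorem 1. Smith [5] strengthens the universality consequences of [1, 2] by a different method, from descriptive set theory.

### What is new

Call N an *extension* of M if N is a countable complete metric space containing M as a metric subspace. We prove the following.

**Theorem 2.** *Let M be a countable complete metric space with at least two points, and let α < ω₁. Then M has an extension N such that*

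$$B(M)\subset\sigma_2^\alpha(B(N)).$$

Taking M to be a two-point space gives Φ(𝓕(N)) ≥ Φ(𝓕(N), 2) > α, which is Theorem 1. The constant 2 is the largest possible, since a unit ball has diameter 2.

The stronger statement is easier to prove. All averaging takes place inside a unit ball, which is convex, so the three steps listed above disappear. There is a single transfinite induction, and its successor step is just the monotonicity of the derivation. No diamond graphs or rescalings are needed.

Two ideas come from [1]. One is to glue spaces at limit ordinals. The other is to produce large weak neighbourhoods from infinitely many midpoints [1, Proposition 3.1]; the authors of [3] trace the underlying idea to Lin, Lin and Troyanski. No result of [1, 2, 3, 5] is used.

Section 3 contains the whole proof. Section 4, which is not needed for Theorems 1 and 2, shows that N in Theorem 1 can be taken discrete. I have not found this statement in the literature. It also implies the result of [2] quoted above.

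## 2. Standard facts

Let M be a metric space with at least two points and base point 0. Let Lip₀(M) be the space of real Lipschitz functions vanishing at 0, normed by the Lipschitz constant. The space 𝓕(M) is the closed span of the evaluations δ(x) in Lip₀(M)\*. Its dual is Lip₀(M), and ‖δ(x) − δ(y)‖ = d(x, y). Changing the base point gives a linear isometry that preserves each δ(x) − δ(y).

We use two basic facts (see [6, Chapter 3]).

- If M ⊂ N, then 𝓕(M) is canonically an isometric subspace of 𝓕(N). This follows from McShane's extension theorem.
- The finite sums

$$\mu=\sum_k a_k\big(\delta(x_k)-\delta(y_k)\big),\qquad x_k\ne y_k\in M,\quad a_k>0,\quad \sum_k a_k\,d(x_k,y_k)=1, \tag{1}$$

  are norm dense in B(M). This follows from the Hahn–Banach theorem, since they form a symmetric convex subset of B(M) that norms Lip₀(M).

From now on σ means σ₂. By definition, K ⊂ L implies $\sigma^\alpha(K)\subset\sigma^\alpha(L)$, and $\sigma^\alpha(K)$ is weakly closed whenever K is. Derived sets do not change when the ambient Banach space is enlarged, because the weak topology of a subspace is the relative weak topology.

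## 3. Proof of Theorem 2

We first recall the usual gluing of metric spaces (compare [4, Chapter I.5]).

**Lemma 3 (gluing).** *Let M be nonempty, countable and complete. Let $(N_i)$ be a nonempty countable family of extensions of M, called pieces, taken to be disjoint outside M. On $N=\bigcup_i N_i$, keep the distances within each piece and put*

$$d(u,v)=\inf_{x\in M}\big(d(u,x)+d(x,v)\big)\qquad(u\in N_i,\ v\in N_j,\ i\ne j).$$

*Then N is an extension of every $N_i$, and*

$$d(u,v)\ge d(u,M)+d(v,M)\qquad(u\in N_i,\ v\in N_j,\ i\ne j). \tag{2}$$

*Proof.* The formula agrees with the given distance when u or v lies in M, and (2) is immediate. Since M is closed in each piece, distinct points have positive distance.

For the triangle inequality, it suffices to see that d(u, v) is the infimum of the lengths of finite chains from u to v in which consecutive points share a piece. This holds because the triangle inequality within the pieces lets us delete every interior point outside M, and then all but one of any remaining interior points, without increasing the length.

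Clearly N is countable. Let $(u_n)$ be a Cauchy sequence. It converges if one piece contains infinitely many terms. Otherwise, pass to a subsequence whose terms lie in pairwise different pieces. By (2), $d(u_n,M)\le d(u_n,u_{n+1})\to0$. Choose $x_n\in M$ with $d(u_n,x_n)\to0$. Then $(x_n)$ is Cauchy, so it converges in M, and $(u_n)$ has the same limit. ∎

The next lemma is the case α = 1 of the theorem.

**Lemma 4 (adding midpoints).** *Every countable complete M with at least two points has an extension M⁺ such that B(M) ⊂ σ(B(M⁺)).*

*Proof.* For x ≠ y in M and n ∈ ℕ, adjoin to M a new point $z=z_n(x,y)$ with

$$d(z,w)=\tfrac12\big(d(x,w)+d(y,w)\big)\qquad(w\in M).$$

The triangle inequalities involving z are averages of those involving x and those involving y. Moreover,

$$d(z,x)=d(z,y)=d(z,M)=\tfrac12 d(x,y)>0. \tag{3}$$

So each M ∪ {z} is an extension of M. Let M⁺ be obtained by gluing all of them along M.

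Since σ(B(M⁺)) is closed, it suffices to show that it contains every μ of the form (1). Fix such a μ and put

$$z_n^k=z_n(x_k,y_k),\qquad \nu_n=\sum_k a_k\,\delta(z_n^k).$$

We claim that for i ≠ j,

$$\|\mu+\nu_i-\nu_j\|\le1\qquad\text{and}\qquad\|\nu_i-\nu_j\|\ge1. \tag{4}$$

The first inequality follows from (3) and the identity

$$\mu+\nu_i-\nu_j=\sum_k a_k\Big[\big(\delta(x_k)-\delta(z_j^k)\big)+\big(\delta(z_i^k)-\delta(y_k)\big)\Big].$$

For the second, let f = d(·, M) on the pieces with n = i, and f = −d(·, M) on all other pieces. This function vanishes on M and is 1-Lipschitz on each piece, hence on M⁺ by (2). By (3),

$$\langle f,\nu_i-\nu_j\rangle=\sum_k a_k\,d(x_k,y_k)=1.$$

This proves (4).

Now let V be a basic weak neighbourhood of μ, given by functionals $f_1,\dots,f_m$. The sequence $(\nu_n)$ is bounded by (4). So among the vectors $(\langle f_l,\nu_n\rangle)_{l\le m}\in\mathbb R^m$ we can find two, with distinct indices, as close together as we wish. Hence for some i ≠ j both points

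$$\mu\pm(\nu_i-\nu_j)$$

lie in V. By (4), they lie in B(M⁺) and are at distance at least 2. Thus μ ∈ σ(B(M⁺)). ∎

*Proof of Theorem 2.* We use induction on α, for all M simultaneously. For α = 0, take N = M.

Suppose α = β + 1. The induction hypothesis, applied to M⁺, gives an extension N of M⁺ with $B(M^+)\subset\sigma^\beta(B(N))$. Then

$$B(M)\subset\sigma(B(M^+))\subset\sigma^{\beta+1}(B(N)).$$

Suppose α is a limit ordinal. For each β < α, choose an extension $N_\beta$ of M with $B(M)\subset\sigma^\beta(B(N_\beta))$. Glue these countably many spaces along M to obtain N. Since $B(N_\beta)\subset B(N)$,

$$B(M)\subset\bigcap_{\beta<\alpha}\sigma^\beta(B(N))=\sigma^\alpha(B(N)).\qquad∎$$

This also completes the proof of Theorem 1.

## 4. A supplement: discrete examples

Only the limit step can destroy discreteness, since the pieces may accumulate at points of M. We prevent this by moving M slightly away from each piece before gluing.

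**Theorem 5.** *Let M be a countable complete discrete metric space with at least two points. For every α < ω₁ and λ > 1, M has a discrete extension N such that*

$$B(M)\subset\sigma^\alpha(\lambda B(N)).$$

*In particular, by scaling, Φ(𝓕(N)) ≥ Φ(𝓕(N), 2/λ) > α.*

*Proof.* We use induction on α, for all M and λ simultaneously. For α = 0, take N = M. For x ∈ M, put r(x) = d(x, M∖{x}) > 0.

*Successor step.* The space M⁺ of Lemma 4 is discrete. Indeed, its new points are isolated by (2) and (3). Each w ∈ M satisfies $d(z_n(x,y),w)\ge r(w)/2$, because at least one of x, y differs from w. So the successor step of Theorem 2 applies with λB(N) in place of B(N).

*Limit step.* Fix η ∈ (0, 1] with 1 + 3η ≤ λ. For each β < α, choose a discrete extension $N_\beta$ of M with

$$B(M)\subset\sigma^\beta\big((1+\eta)B(N_\beta)\big).$$

Give $N_\beta\times c_0(M)$ the maximum metric, identify $N_\beta$ with $N_\beta\times\{0\}$, and let $(e_x)_{x\in M}$ be the unit vectors of $c_0(M)$. Put

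$$x'=(x,\ \eta\, r(x)e_x),\qquad M'=\{x':x\in M\},\qquad P_\beta=N_\beta\cup M'.$$

For x ≠ y we have r(x), r(y) ≤ d(x, y), so x ↦ x′ is an isometry. Each x′ is at distance at least ηr(x) from all other points of $P_\beta$. A Cauchy sequence in $P_\beta$ has eventually constant first coordinate, and at most two points share a first coordinate. So the sequence is eventually constant, and $P_\beta$ is complete and discrete.

Given μ as in (1), define μ′ by replacing $x_k,y_k$ with $x_k',y_k'$. In $\mathcal F(P_\beta)$,

$$\|\mu'-\mu\|\le\eta\sum_k a_k\big(r(x_k)+r(y_k)\big)\le2\eta.$$

The derivation commutes with translations, so

$$\mu'\in\sigma^\beta\big((1+\eta)B(N_\beta)+(\mu'-\mu)\big)\subset\sigma^\beta(\lambda B(P_\beta)).$$

By density, $B(M')\subset\sigma^\beta(\lambda B(P_\beta))$.

Now regard each $P_\beta$ as an extension of M through x ↦ x′, and glue along this copy to obtain N. As before, $B(M)\subset\sigma^\alpha(\lambda B(N))$. The points x′ are isolated in N because the bound ηr(x) does not depend on β. Every other point is isolated in its own piece, and hence in N by (2). ∎
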